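\documentclass[11pt,letterpaper,abstract=on]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\cupp}{\mathbin{\dot\cup}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Ot}{\widetilde{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{\boldmath Approaching the integrality ratio of the $s$-$t$-path TSP in $\Ot(m+n^{3/2})$ time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a randomized algorithm for the $s$-$t$-path TSP that finds a solution of cost at most $\frac32+\epsilon$ times the value of the standard LP relaxation. In a weighted graph with $n$ vertices and $m$ edges it takes $\Ot(m\epsilon^{-2}+n^{3/2}\epsilon^{-10})$ time. For fixed $\epsilon$ this is nearly linear in the size of a distance matrix, and it matches the time bound of Chekuri and Quanrud for closed tours. The constant $\frac32$ is best possible with respect to the LP.
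\end{abstract}

\section{Introduction}

For a long time the path version of the traveling salesman problem lagged behind the closed version in its integrality ratio, in its approximation ratio, and in the running time needed to reach that ratio. The first two gaps are now understood. The upper bound on the integrality ratio of the standard LP (see \eqref{eq:lp} below) was lowered in a series of papers, including \cite{AnKS15,Seb13,SebvZ19,TraV19b,Zho20}, until Li \cite{Li26} very recently proved that the ratio is exactly $\frac32$. Approximation ratios of $\frac32+\epsilon$ \cite{TraV19a}, of $\frac32$ \cite{Zen19}, and of slightly less than $\frac32$ \cite{TraVZ22,KarKO21} had been obtained earlier by dynamic programming.

These dynamic programs are slow, because they enumerate tuples of cuts and edges and solve an LP or a TSP instance for each of them. Li's algorithm starts from a solution that satisfies the degree constraints of the LP exactly, and it is shown to run in polynomial time. For closed tours, on the other hand, Chekuri and Quanrud \cite{CheQ18} reach the ratio $\frac32+\epsilon$ in $\Ot(m\epsilon^{-2}+n^{3/2}\epsilon^{-3})$ time. We obtain the same dependence on $m$ and $n$ for paths (Theorem~\ref{thm:main}). The guarantee is relative to the LP, and the dependence on $1/\epsilon$ is polynomial. Our contribution concerns the running time only; we do not improve any approximation ratio.

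An instance of the $s$-$t$-path TSP consists of a connected simple graph $G$ with vertex set $V$, costs $c\colon E(G)\to\mathbb{R}_{\ge0}$, and distinct vertices $s,t\in V$. Let $n=|V|$ and $m=|E(G)|$. We write $\odd(H)$ for the set of odd-degree vertices of an edge multiset $H$. A \emph{$T$-join} is an edge set $J$ with $\odd(J)=T$. An \emph{$s$-$t$-tour} is a multiset $H$ of edges such that $(V,H)$ is connected and $\odd(H)=\{s,t\}$. We look for a cheapest one. Shortcutting an Eulerian walk in $H$ yields a Hamiltonian $s$-$t$-path of cost at most $c(H)$ in the metric closure.

Throughout, $0<\epsilon\le\frac12$, and $1/\epsilon$ is bounded by a polynomial in $n$. The notation $\Ot$ hides factors that are polylogarithmic in $n$. We write $E[U]$ for the set of edges in $E$ with both ends in $U$.

\section{Christofides with raised narrow cuts}\label{sec:known}

We compare our tour with the value $\LP$ of the linear program
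\begin{equation}\label{eq:lp}
\begin{aligned}
&\min c(x)\\
&\text{s.t.} & x(\delta(U))&\ge2 &&\text{for }\emptyset\ne U\subseteq V\setminus\{s,t\},\\
& & x(\delta(U))&\ge1 &&\text{for }\{s\}\subseteq U\subseteq V\setminus\{t\},\\
& & x&\ge0.
\end{aligned}
\end{equation}
The usual formulation on the metric closure has degree constraints in addition, so its value is at least $\LP$.

The algorithm of Christofides \cite{Chr76} and Serdyukov \cite{Ser78} adds a cheapest join to a spanning tree. Wolsey \cite{Wol80} bounds the cost of the join by $\frac12c(x)$, which requires every cut to have value at least $2$. Cuts of smaller value are called \emph{narrow}. They all separate $s$ from $t$, and their $s$-sides form a chain \cite{AnKS15}. Indeed, for two incomparable $s$-sides $U$ and $U'$ we have
\[
x(\delta(U))+x(\delta(U'))\ \ge\ x(\delta(U\setminus U'))+x(\delta(U'\setminus U))\ \ge\ 4.
\]

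Seb\H{o} and van Zuylen \cite{SebvZ19} proposed to delete some tree edges before adding the join, and to restore connectivity afterwards by doubled edges. Li \cite{Li26} turned this into a tight analysis. He raises $x$ until no cut is narrow. The formerly narrow cuts that end up with value exactly $2$ divide $V$ into blocks. He then takes a tree that induces at most two components in each block and deletes all its edges between blocks. The join reconnects enough components to pay for the raising. For blocks with two components he uses the following result, which we use as well.

\begin{theorem}[Li {\cite[Lemma 5.1]{Li26}}]\label{thm:li}
Let $(W,D)$ be a loopless multigraph and let $y\in[0,1]^D$ satisfy $y(\delta(X))\ge2$ for all $\emptyset\ne X\subsetneq W$. Let $T\subseteq W$ with $|T|$ even, and let $\emptyset\ne U\subsetneq W$. Then there is a random $T$-join $J\subseteq D$ with
\[
\mathbb{P}[e\in J]\le\tfrac12y_e\ \text{ for all } e\in D\qquad\text{and}\qquad\mathbb{P}[J\cap\delta(U)\ne\emptyset]\ge\tfrac12.
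\]
\end{theorem}

We also need the following known results. In (E) and (F) the weights are integers bounded by a polynomial in $n$.
\begin{enumerate}
\item[(A)] A vector $x\ge0$ with value at least $2$ on every cut, and of cost at most $1+\epsilon$ times the minimum, can be found with high probability in $\Ot(m\epsilon^{-2})$ time \cite{CheQ17}.
\item[(B)] Suppose that the edges of a multigraph on $n$ vertices are sampled independently, with arbitrary probabilities, and that every cut has expected size at least $3(a+2)\epsilon^{-2}\ln n$. Then with probability $1-O(n^{-a})$ every cut has at least $1-\epsilon$ times its expected size \cite{Kar99}.
\item[(C)] Given a multigraph on $n$ vertices and an integer $r$, one can find in linear time a subgraph with at most $rn$ edges that contains at least $\min\{r,|C|\}$ edges of every cut $C$ \cite{NagI92}.
\item[(D)] A Gomory--Hu cut tree of a connected multigraph with $N$ edges can be found with high probability in $N^{1+o(1)}$ time \cite{AbbLPS23}.
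\item[(E)] A minimum-weight common base of two graphic matroids of rank at most $n$ on $N$ elements can be found in $\Ot(N\sqrt n)$ time \cite{GabX89}.
\item[(F)] A cheapest $T$-join in a multigraph with at most $N$ vertices and edges and with nonnegative costs can be found in $\Ot(N^{3/2})$ time. This follows from a linear-size reduction to perfect matching \cite{BerKVZ99} and the algorithm of \cite{GabT91}.
\end{enumerate}

\section{Outline of the new algorithm}

As in \cite{CheQ18}, we solve the LP approximately and sparsify the solution by sampling. We make every sampled edge carry the same value $\frac1k$, where $k=O(\epsilon^{-2}\log n)$. Then not only the whole support is small: every cut of constant value has only $O(k)$ edges. Three obstacles remain.

First, sampling destroys the degree constraints, which Li uses to count the components of the tree in a block. We replace this count by an orientation argument that needs the cut constraints only.

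Second, the tree must satisfy one side constraint per block. We express these constraints by a second graphic matroid, so that (E) applies.

Third, the objective function for the join is not linear, because a block with two components rewards the join for crossing a certain cut at least once. If this cut contains many edges, we show that its reward is negligible. Otherwise we enumerate its edges. We also enumerate the edges by which the join enters and leaves the block. Altogether each block needs $O(k^3/\epsilon)$ ordinary join computations, and all of them take place inside the block.

The algorithm is as follows.
\begin{enumerate}
\item Compute a sparse approximate solution to \eqref{eq:lp}, raise its narrow cuts, and determine the blocks (Section~\ref{sec:sparse}).
\item Compute a spanning tree $S$, and let $F$ be the set of its edges inside blocks (Section~\ref{sec:tree}).
\item Compute an $(\odd(F)\triangle\{s,t\})$-join $J$ (Section~\ref{sec:join}).
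\item Compute a cheapest set $R$ of sampled edges such that $(V,F\cup J\cup R)$ is connected, and return $F\cupp J\cupp R\cupp R$.
\end{enumerate}
The raising rule, the blocks, and the way we account for reconnection are taken from \cite{Li26}. We prove what we need about them, since our setting has no degree constraints.

\section{A sparse LP solution}\label{sec:sparse}

Let $M$ be the cost of a minimum spanning tree $S_0$ of $G$. Every solution to \eqref{eq:lp} dominates a convex combination of spanning trees (see the proof of Lemma~\ref{lem:treeexists}), and $2\chi^{S_0}$ is feasible. Hence $M\le\LP\le2M$. If $M=0$, we obtain a tour of cost zero by doubling suitable edges of $S_0$. So we assume $M>0$.

\begin{lemma}\label{lem:sparse}
In $\Ot(m\epsilon^{-2})$ time we can compute an integer $k=O(\epsilon^{-2}\log n)$ and a multiset $E$ of at most $2kn$ edges of $G$ such that, with high probability, every $s$-$t$-cut contains at least $k$ elements of $E$, every other cut contains at least $2k$ elements of $E$, and $\frac1kc(E)\le(1+O(\epsilon))\LP$.
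\end{lemma}

\begin{proof}
Add a new vertex and join it to $s$ and to $t$ by edges of cost $M$. Any solution to \eqref{eq:lp}, extended by the value $1$ on both new edges, has value at least $2$ on every cut. So (A) yields such a vector $x'$ of cost at most $(1+\epsilon)(\LP+2M)$. Let $2+2\eta$ be the total value of $x'$ on the new edges; then $\eta\ge0$. One of the new edges has value at most $1+\eta$, and thus $x'$ has value at least $1-\eta$ on every $s$-$t$-cut of $G$. Therefore $x\coloneqq x'|_{E(G)}+\eta\chi^{S_0}$ is feasible for \eqref{eq:lp}, and
\[
c(x)\ \le\ (1+\epsilon)(\LP+2M)-(2+2\eta)M+\eta M\ \le\ (1+3\epsilon)\LP.
\]
We reduce all entries that exceed $2$ to $2$, which preserves feasibility.

Let $k\coloneqq\lceil K\epsilon^{-2}\ln n\rceil$ for a large constant $K$, and let $\lambda_e\coloneqq kx_e/(1-\epsilon)\le4k$. Take $\lfloor\lambda_e\rfloor$ copies of each edge $e$, and independently one more with probability $\lambda_e-\lfloor\lambda_e\rfloor$. By (B), with high probability every cut $C$ receives at least $k\,x(C)$ copies. By Markov's inequality, the cost of the sample is at most $1+\epsilon$ times its expectation with probability at least $\epsilon/2$. We draw $O(\epsilon^{-1}\log n)$ samples and keep the cheapest. It has $O(km)$ edges. Finally we apply (C) with $r=2k$.
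\end{proof}

From now on we work in the multigraph $(V,E)$, with the LP solution that has value $\frac1k$ on every edge. We round all costs up to multiples of $\epsilon M/n$. This increases $\frac1kc(E)$ by at most $2\epsilon\LP$. After scaling, the costs are integers of size $O(kn/\epsilon)$, as required in (E) and (F). We break ties between edges of equal cost by a fixed order.

The narrow cuts are now the cuts with fewer than $2k$ edges. We can read them off a Gomory--Hu tree. To see this, let $U_1\subset\dots\subset U_r$ be their $s$-sides, $U_0\coloneqq\emptyset$, and $U_{r+1}\coloneqq V$. For $v\in U_j\setminus U_{j-1}$ and $w\in U_{j+1}\setminus U_j$, the only narrow cut that separates $v$ and $w$ is $\delta(U_j)$. So it is the unique minimum $v$-$w$-cut and appears in the tree. Each edge belongs to an interval of narrow cuts, and hence we can list the edges of all narrow cuts in $O(kn)$ additional time.

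To raise the narrow cuts, we scan the edges $e\in E$ from the most expensive to the cheapest. We add parallel copies of $e$ until every narrow cut whose cheapest edge is $e$ contains at least $2k$ edges, counting all copies added so far. Let $E^+$ be the set of added copies and $\bar E\coloneqq E\cupp E^+$. Then $|E^+|\le kn$, and every cut of $(V,\bar E)$ has at least $2k$ edges.

Let $C_1,\dots,C_\ell\subseteq\bar E$ be the formerly narrow cuts that now have exactly $2k$ edges, ordered from $s$ to $t$. They partition $V$ into \emph{blocks} $A_0,\dots,A_\ell$, where $s\in A_0$, $t\in A_\ell$, and $C_i$ separates $A_0\cup\dots\cup A_{i-1}$ from the other blocks. We allow $\ell=0$. Let $d_i$ and $d_i^+$ be the numbers of edges in $E$ and in $E^+$, respectively, with exactly one end in $A_i$.

Contract each block in $(V,E)$, compute the minimum spanning tree, and root it at $A_0$. We call it the \emph{block tree}. For $i\ge1$ let $p_i$ be the cost of the edge that joins $A_i$ to its parent, and let $p_0\coloneqq0$.

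\begin{lemma}\label{lem:raise}
We have $c(E^+)\le\sum_{i=1}^\ell p_i\,d_i^+$.
\end{lemma}

\begin{proof}
Suppose that we added a copy of $e$. After the last such copy, some narrow cut with cheapest edge $e$ has exactly $2k$ edges. No edge scanned later belongs to this cut, so it is one of $C_1,\dots,C_\ell$. Hence $e$ belongs to the block tree and joins some $A_i$ to its parent. Each copy of $e$ costs $p_i$ and is counted in $d_i^+$.
\end{proof}

\section{Choosing the tree}\label{sec:tree}

For a spanning tree $S\subseteq E$ let $n_i(S)\coloneqq|A_i|-|S\cap E[A_i]|$ be the number of components that $S$ induces in $A_i$. Call $S$ \emph{admissible} if $n_i(S)\le2$ for all $i$. We define
\[
\Psi(S)\ \coloneqq\ c(S)+\sum_{i=1}^\ell p_i\,n_i(S)
\qquad\text{and}\qquad
\nu_i\ \coloneqq\ \frac{d_i}{2k}+\frac{|A_i\cap\{s,t\}|}{2}.
\]
Note that $\nu_i\le2$, because $d_i\le4k$ for $0<i<\ell$ and $d_0,d_\ell\le2k$.

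\begin{lemma}\label{lem:treeexists}
There is an admissible tree $S$ with $\Psi(S)\le\frac1kc(E)+\sum_{i=1}^\ell p_i\nu_i$.
\end{lemma}

\begin{proof}
Let $f$ be an $s$-$t$-flow of value $1$ that sends at most $\frac1k$ along each edge. Replace every edge by two opposite arcs. Give an arc $a$ the value $z_a\coloneqq\frac12(\frac1k+f_a)\ge0$, where $f_a$ is the signed flow in the direction of $a$. The two arcs of an edge have total value $\frac1k$. For every $U\subseteq V$,
\begin{equation}\label{eq:indegree}
z(\delta^-(U))\ =\ \frac{|E\cap\delta(U)|}{2k}+\frac{|U\cap\{t\}|-|U\cap\{s\}|}{2}.
\end{equation}
This is at least $1$ whenever $\emptyset\ne U\subseteq V\setminus\{s\}$. Hence $z$ dominates a convex combination of spanning arborescences rooted at $s$ \cite{Edm67}.

The number of components that such an arborescence induces in $A_i$ equals $|A_i\cap\{s\}|$ plus the number of its arcs entering $A_i$. By \eqref{eq:indegree}, this is at most $\nu_i$ on average. Ignoring the orientation, we get a point $\xi$ of the spanning tree polytope with $\xi\le\frac1k$ and $|A_i|-\xi(E[A_i])\le\nu_i\le2$ for all $i$.

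The intersection of the spanning tree polytope with the halfspaces $\xi(E[A_i])\ge|A_i|-2$ is integral. This is the matroid intersection theorem \cite{Edm70}, applied to the complements of spanning trees and a partition matroid. So $\xi$ is a convex combination of admissible trees. Since $\Psi$ is an affine function of the incidence vector, one of these trees satisfies the bound.
\end{proof}

\begin{lemma}\label{lem:treetime}
An admissible tree that minimizes $\Psi$ can be computed in $\Ot(kn^{3/2})$ time.
\end{lemma}

\begin{proof}
Let $M_i$ be a minimum spanning forest of $(A_i,E[A_i])$. By Lemma~\ref{lem:treeexists} it has at most two components. Some optimum tree $S$ satisfies $S\cap E[A_i]\subseteq M_i$ for all $i$. Indeed, an edge $e\in(S\cap E[A_i])\setminus M_i$ can be exchanged for an edge of the path in $M_i$ that connects the ends of $e$. This does not increase the cost and changes none of the numbers $n_j(S)$.

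We define two matroids on a common ground set. It contains the edges of all $M_i$, weighted by their costs. Moreover, for every $i$ and every $e\in E$ with exactly one end in $A_i$, it contains elements $(e,i,1)$ and $(e,i,2)$ of weight $c(e)+p_i$, except that we omit $(e,0,1)$. The first matroid is the graphic matroid on $V$ in which $(e,i,j)$ is a copy of $e$.

A set is independent in the second matroid if for each $i$ it contains
\begin{itemize}
\item at most one element $(\cdot,i,1)$,
\item at most one element $(\cdot,i,2)$, and
\item at most $|A_i|-1$ elements that belong to $M_i$ or have the form $(\cdot,i,2)$.
\end{itemize}
This matroid is graphic, too. For each $i$, represent the elements $(\cdot,i,1)$ by parallel edges and $M_i$ by a path, all on new vertices. If $|M_i|=|A_i|-1$, let the elements $(\cdot,i,2)$ join the two ends of this path. Otherwise let them form a separate class of parallel edges.

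Consider a common independent set of size $n-1$. It is a spanning tree $S$. By counting, it attains the first bound for all $i\ge1$ and the third bound for all $i$. So $n_i(S)=2$ if it contains an element $(\cdot,i,2)$, and $n_i(S)=1$ otherwise. Thus $S$ is admissible, and the weight of the set is $\Psi(S)$.

Conversely, take an admissible tree $S$ with $S\cap E[A_i]\subseteq M_i$ for all $i$, and orient it away from $s$. Then $n_i(S)$ arcs enter $A_i$ for $i\ge1$, and $n_0(S)-1$ arcs enter $A_0$. We represent the arcs entering $A_i$ by an element $(\cdot,i,1)$ if $i\ge1$, and by an element $(\cdot,i,2)$ if $n_i(S)=2$. This gives a common independent set of size $n-1$. The ground set has $O(kn)$ elements, so the claim follows from (E).
\end{proof}

\section{Choosing the join}\label{sec:join}

Let $S$ be the tree from Lemma~\ref{lem:treetime}, let $F\coloneqq\bigcup_i(S\cap E[A_i])$, and let $T\coloneqq\odd(F)\triangle\{s,t\}$. We call the components of $(V,F)$ \emph{pieces}. Let $K_0$ be the piece containing $s$. For $i\ge1$ let $K_i$ be the piece of $A_i$ that is incident to the parent edge of $A_i$ in the block tree. If $A_i$ has a second piece, we denote it by $K_i'$.

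We order the blocks so that each comes after its parent in the block tree. This induces an order of the pieces, in which we put $K_i'$ directly after $K_i$. Let $E_\theta\coloneqq\{e\in E:c(e)\le\theta\}$. For a piece $K\ne K_0$ let $\gamma(K)$ be the smallest $\theta\ge0$ such that $K$ is connected to an earlier piece in $(V,F\cup E_\theta)$. One run of Kruskal's algorithm yields all these numbers.

For $\theta<p_i$, no edge of $F\cup E_\theta$ leaves the union of $A_i$ and its descendants in the block tree. Therefore:
\begin{equation}\label{eq:top}
\text{for $\theta<p_i$, each component of $(V,F\cup E_\theta)$ that meets $A_i$ has its earliest piece in $A_i$.}
\end{equation}
The parent edge joins $K_i$ to an earlier piece, so $\gamma(K_i)=p_i$ for $i\ge1$.

For $H\subseteq\bar E$ let $\kappa(H)$ be the minimum cost of a set $R\subseteq E$ such that $(V,H\cup R)$ is connected. By Kruskal's algorithm,
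\begin{equation}\label{eq:kappa}
\kappa(H)\ =\ \int_0^\infty\bigl(\text{number of components of }(V,H\cup E_\theta)\,-\,1\bigr)\,\mathrm{d}\theta.
\end{equation}
Counting components by their earliest pieces, we get $\kappa(F)=\sum_{K\ne K_0}\gamma(K)$.

We now fix the rewards. If $A_i$ has two pieces and at most $k/\epsilon$ edges of $E$ join them, let
\[
g_i\ \coloneqq\ \max\{0,\ \gamma(K_i')-p_i\}.
\]
In all other cases let $g_i\coloneqq0$. The next lemma shows that we lose little by ignoring blocks whose pieces are joined by many edges.

\begin{lemma}\label{lem:forest}
We have $c(F)+2\kappa(F)\le\Psi(S)+\sum_{i=0}^\ell g_i+\frac{\epsilon}{k}c(E)$.
\end{lemma}

\begin{proof}
Every edge between $K_i$ and $K_i'$ costs at least $\gamma(K_i')$. So if there are more than $k/\epsilon$ such edges, then $\gamma(K_i')\le\frac\epsilon k c(E[A_i])$. Otherwise $\gamma(K_i')\le p_i+g_i$. Summing over all pieces yields
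\[
\kappa(F)\ \le\ \sum_{i=1}^\ell p_i\,n_i(S)+\sum_{i=0}^\ell g_i+\frac\epsilon k c(E).
\]
We add the inequality $c(F)+\kappa(F)\le c(S)$.
\end{proof}

Call a $T$-join $J\subseteq\bar E$ \emph{tight} if $|J\cap C_i|=1$ for $i=1,\dots,\ell$. We say that $J$ \emph{visits} $A_i$ if it contains an edge of $\delta(A_i)$. We say that $J$ \emph{serves} $A_i$ if $K_i'$ exists and $J$ contains an edge of $\delta(K_i')$. Let
\[
\val(J)\ \coloneqq\ c(J)\ -\sum_{i:\,J\text{ visits }A_i}2p_i\ -\sum_{i:\,J\text{ serves }A_i}2g_i.
\]

\begin{lemma}\label{lem:reconnect}
Every tight $T$-join $J$ satisfies $c(J)+2\kappa(F\cup J)\le2\kappa(F)+\val(J)$.
\end{lemma}

\begin{proof}
Since $\odd(F\cupp J)=\{s,t\}$, there is an $s$-$t$-path in $F\cup J$. It uses the only edge of $F\cup J$ in each $C_i$. Hence all edges of $J$ between blocks lie in the component of $s$.

Fix $\theta\ge0$. Call a piece a \emph{leader} if it is the earliest piece of its component in $(V,F\cup E_\theta)$. Adding $J$ reduces the number of components by the number of leaders that become connected to an earlier piece. We find such a leader in $A_i$ in two cases.

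\underline{Case 1:} $J$ visits $A_i$ and $\theta<p_i$.\\
Then some piece of $A_i$ becomes connected to $K_0$. By \eqref{eq:top}, the leader of its component lies in $A_i$. This leader is not $K_0$, because $p_0=0$.

\underline{Case 2:} $J$ serves $A_i$ and $p_i\le\theta<p_i+g_i$.\\
Then $\theta<\gamma(K_i')$, so $K_i'$ is a leader. An edge of $J\cap\delta(K_i')$ connects it to $K_i$ if the edge lies inside $A_i$, and to $K_0$ otherwise.

For each $i$ the two ranges of $\theta$ are disjoint, and they have lengths $p_i$ and $g_i$. Different blocks yield different leaders. Integrating over $\theta$ and using \eqref{eq:kappa} gives the claim.
\end{proof}

A tight $T$-join can be described block by block. Let $e_i$ be its edge in $C_i$, and let $J_i$ be the set of its edges inside $A_i$. The triple $(e_i,J_i,e_{i+1})$ has the following properties, where we omit $e_0$ and $e_{\ell+1}$:
\begin{enumerate}
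\item[(i)] either $e_i=e_{i+1}$, or each of these edges has an end in $A_i$;
\item[(ii)] a vertex of $A_i$ has odd degree in $J_i\cup\{e_i,e_{i+1}\}$ if and only if it belongs to $T$.
\end{enumerate}
We call any triple with $e_i\in C_i$, $J_i\subseteq E[A_i]$, $e_{i+1}\in C_{i+1}$ and these two properties a \emph{local solution} for $A_i$. (No edge of $E^+$ lies inside a block, by the proof of Lemma~\ref{lem:raise}.)

Conversely, take local solutions for $A_0,\dots,A_\ell$ that agree on $e_1,\dots,e_\ell$. By (i), an edge chosen in one cut $C_i$ is chosen in every $C_j$ that contains it. By (ii), the union of the local solutions is therefore a tight $T$-join.

\begin{lemma}\label{lem:joinexists}
There is a tight $T$-join $J$ with $\val(J)\le\frac1{2k}c(E)-\sum_{i=1}^\ell p_i\nu_i-\sum_{i=0}^\ell g_i$.
\end{lemma}

\begin{proof}
Fix $i$. In $(V,\bar E)$, contract $A_0\cup\dots\cup A_{i-1}$ (if $i>0$) and $A_{i+1}\cup\dots\cup A_\ell$ (if $i<\ell$), and delete loops. Let $T_i$ consist of $T\cap A_i$ and the contracted vertices. Then $|T_i|$ is even, because no edge of $F$ leaves $A_i$. We apply Theorem~\ref{thm:li} to $T_i$ and the vector with all entries $\frac1k$. We take $U=K_i'$ if this piece exists, and an arbitrary $U$ otherwise.

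The resulting random join has odd degree at each contracted vertex. Such a vertex has $2k$ incident edges, and each is used with probability at most $\frac1{2k}$. So exactly one of them is used, and it is uniformly distributed. We have thus obtained a random local solution for $A_i$.

The distributions for $A_{i-1}$ and $A_i$ both make $e_i$ uniform in $C_i$. Hence we can sample the local solutions for $i=0,\dots,\ell$ one after the other, each conditioned on the edge $e_i$ chosen before, without changing their distributions. This yields a random tight $T$-join $J$ with $\mathbb{E}[c(J)]\le\frac1{2k}c(\bar E)$. It serves every block with two pieces with probability at least $\frac12$.

Let $q_i$ be the probability that $J$ visits $A_i$. For $0<i<\ell$, the cuts $C_i$ and $C_{i+1}$ have the same size, so each contains half of the edges in $\bar E\cap\delta(A_i)$. Therefore $q_i=(d_i+d_i^+)/(4k)$. For $i=\ell\ge1$ we have $q_\ell=1$ and $d_\ell+d_\ell^+=2k$. In both cases $2q_i\ge\nu_i+d_i^+/(2k)$. Hence
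\[
\mathbb{E}[\val(J)]\ \le\ \frac{c(E)+c(E^+)}{2k}-\sum_{i=1}^\ell p_i\Bigl(\nu_i+\frac{d_i^+}{2k}\Bigr)-\sum_{i=0}^\ell g_i,
\]
and Lemma~\ref{lem:raise} completes the proof.
\end{proof}

\begin{lemma}\label{lem:jointime}
A tight $T$-join that minimizes $\val$ can be computed in $\Ot(k^{9/2}n^{3/2}/\epsilon)$ time.
\end{lemma}

\begin{proof}
Define the value of a local solution $(e_i,J_i,e_{i+1})$ as follows. Start with $c(J_i)$. Add $c(e_i)-2p_i$ if $i\ge1$ and $e_i$ has an end in $A_i$. Subtract $2g_i$ if $K_i'$ exists and $J_i\cup\{e_i,e_{i+1}\}$ meets $\delta(K_i')$. Every edge between blocks is charged once, in the block of larger index. So $\val(J)$ is the sum of the values of the local solutions of $J$.

There are at most $4k^2$ pairs $(e_i,e_{i+1})$ with property (i). For a fixed pair, (ii) says that $J_i$ is a $T'$-join in $(A_i,E[A_i])$ for a known set $T'$. We compute a cheapest such join. If $g_i>0$, we also compute, for each edge $h=\{v,w\}$ between $K_i$ and $K_i'$, a cheapest $T'$-join that contains $h$. It consists of $h$ and a cheapest $(T'\triangle\{v,w\})$-join in $(A_i,E[A_i]\setminus\{h\})$. By the definition of $g_i$ there are at most $k/\epsilon$ such edges $h$. If the pair has a local solution at all, one of these candidates has minimum value.

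The graphs $(A_i,E[A_i])$ are disjoint and have total size $O(kn)$. By (F), all candidates can be computed in $\Ot\bigl(k^2\cdot\frac k\epsilon\cdot(kn)^{3/2}\bigr)$ time. Choosing $e_1,\dots,e_\ell$ optimally is then a shortest path problem in an acyclic digraph with $O(k^2n)$ arcs.
\end{proof}

\section{Total cost and running time}

We can now put the pieces together.

\begin{theorem}\label{thm:main}
There is a randomized algorithm for the $s$-$t$-path TSP that runs in
\[
\Ot\bigl(m\,\epsilon^{-2}+n^{3/2}\,\epsilon^{-10}\bigr)
\]
time and, with high probability, returns an $s$-$t$-tour of cost at most $(\frac32+\epsilon)\LP$.
\end{theorem}

\begin{proof}
Assume that the randomized steps in Section~\ref{sec:sparse} succeed. Let $J$ be the join from Lemma~\ref{lem:jointime}, and let $R$ attain $\kappa(F\cup J)$. Then $H\coloneqq F\cupp J\cupp R\cupp R$ is an $s$-$t$-tour. By Lemmas~\ref{lem:reconnect} and~\ref{lem:forest},
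\[
c(H)\ \le\ c(F)+2\kappa(F)+\val(J)\ \le\ \Psi(S)+\sum_{i=0}^\ell g_i+\frac\epsilon kc(E)+\val(J).
\]
We insert the bounds from Lemmas~\ref{lem:treeexists} and~\ref{lem:joinexists}. The sums $\sum_ip_i\nu_i$ and $\sum_ig_i$ cancel, and we obtain
\[
c(H)\ \le\ \Bigl(\frac32+\epsilon\Bigr)\frac{c(E)}{k}.
\]
This holds for the rounded costs. By Lemma~\ref{lem:sparse} and the remark following it, the original cost of $H$ is at most $(\frac32+O(\epsilon))\LP$. Dividing $\epsilon$ by a constant gives the stated guarantee.

Computing $E$ takes $\Ot(m\epsilon^{-2})$ time, and the Gomory--Hu tree takes $(kn)^{1+o(1)}$ time by (D). The raising, the block tree, the rewards, and the set $R$ take $\Ot(kn)$ time. Lemmas~\ref{lem:treetime} and~\ref{lem:jointime} contribute $\Ot(k^{9/2}n^{3/2}/\epsilon)=\Ot(n^{3/2}\epsilon^{-10})$.
\end{proof}

If the metric is given as a distance matrix, then $m=\binom n2$, and the running time is $\Ot(n^2\epsilon^{-2})$ for all $\epsilon\ge n^{-1/16}$. For sparse graphs, the exponent $\frac32$ comes only from the subroutines (E) and (F).

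Our method does not extend to $T$-tours with more than two terminals, for which we refer to \cite{Seb13,Tra20}. There the narrow cuts need not form a chain, and a block can have many pieces, while Theorem~\ref{thm:li} controls a single cut. We leave open whether the integrality ratio is $\frac32$ in that case, too.

\end{document}
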